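# Quantum Interactive Proofs with Small Gap or Small Space

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that quantum interactive proofs with an exponentially small gap between completeness and soundness capture exactly $\mathsf{EXP}$. This answers a question of Ito, Kobayashi and Watrous, who needed a doubly exponentially small gap, and of Fefferman and Lin. Two messages suffice: the verifier sends halves of EPR pairs, and the prover returns one of three possible answers. With a longer answer, completeness is perfect.

We also determine the power of the two logspace proof systems of Le Gall, Liu, Nishimura and Wang. With a unitary verifier the class is $\mathsf{P}$, and with intermediate measurements it is $\mathsf{PSPACE}$. The previous lower bounds were $\mathsf{SAC}^1\cup\mathsf{BQL}$ and $\mathsf{NP}$, respectively.

Finally, we show that computing the optimal probability of telling apart three quantum states, to inverse-polynomial accuracy, is $\mathsf{P}$-complete.

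Our starting point is the method of Girish, Raz and Zhan for running a sequence of contractions inside a small unitary circuit.

## 1 Introduction

Quantum interactive proofs have the same power as classical ones, namely $\mathsf{PSPACE}$, as long as the gap between completeness and soundness is at least inverse-polynomial [JJUW11]. Classically the gap is irrelevant to this upper bound, since the optimal acceptance probability can be computed exactly in polynomial space. Quantumly it matters. Ito, Kobayashi and Watrous [IKW12] gave three-message proofs for $\mathsf{EXP}$ with gap $2^{-2^{\mathrm{poly}(n)}}$, and showed that their protocol can do no better.

They left open the power of proofs with gap $2^{-\mathrm{poly}(n)}$, a class that we call $\mathsf{PreciseQIP}$. Fefferman and Lin [FL18] showed that one message with this gap gives $\mathsf{PSPACE}$, and posed the interactive question again. The known bounds were $\mathsf{PSPACE}\subseteq\mathsf{PreciseQIP}\subseteq\mathsf{EXP}$.

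Our main result, Theorem 5.2, closes this gap:
$$\mathsf{PreciseQIP}=\mathsf{QIP}(2,\,1,\,1-2^{-\mathrm{poly}})=\mathsf{EXP}.$$
Compared with [IKW12], the gap is exponentially larger on a logarithmic scale, and there is one message fewer. If imperfect completeness is allowed, the prover needs only three possible answers. The method has several further consequences.

#### $\mathsf{QIP_UL}$ is Equal to $\mathsf{P}$

Le Gall, Liu, Nishimura and Wang [LLNW25] introduced $\mathsf{QIP_UL}$, in which the verifier is a unitary logspace circuit, each message has $O(\log n)$ qubits, and the gap is constant. They proved $\mathsf{SAC}^1\cup\mathsf{BQL}\subseteq\mathsf{QIP_UL}\subseteq\mathsf{P}$. Theorem 7.2 shows that the upper bound is tight.

#### Intermediate Measurements in Interactive Proofs

The class $\mathsf{QIPL}$ also allows the verifier to measure qubits, though not to reset them. It contains $\mathsf{NP}$ [LLNW25]. Theorem 7.3 shows that $\mathsf{QIPL}=\mathsf{PSPACE}$. Without a prover, such measurements add no power to quantum logspace [GRZ21, FR21]. With a prover, they make exactly the difference between $\mathsf{P}$ and $\mathsf{PSPACE}$.

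#### Discriminating Three Quantum States

For two density matrices, the optimal discrimination probability is given by a trace norm, and can be approximated in $\mathsf{NC}$. Theorem 8.1 shows that for three density matrices the problem is $\mathsf{P}$-complete, already at inverse-polynomial accuracy. Hence, unless $\mathsf{P}=\mathsf{NC}$, the Holevo–Helstrom formula has no three-state analogue that can be evaluated efficiently in parallel.

### 1.1 Techniques

Girish, Raz and Zhan [GRZ21] power a contraction in unitary logspace by running it as one block of a unitary, and moving the unwanted blocks along a counter. A sequence of $T$ contractions then costs only $O(\log T)$ extra qubits. A loss that is polynomial in the dimension is harmless, since it can be amplified away.

We let a prover choose which contraction is applied. The verifier holds matrices $L_1,\dots,L_m$ and sends half of a maximally entangled state. On answer $j$ it tries to apply $L_j$ to its own half, and rejects if this succeeds (Lemma 3.1). Up to polynomial losses, this protocol expresses every bounded semidefinite feasibility problem of the form in Definition 2.1 (Lemma 3.2). In logspace, the counter lets us repeat it polynomially many times, with clean qubits supplied by the prover (Lemma 7.1).

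Three more ingredients are needed.

- **Three answers.** A measurement with $m$ outcomes is a decreasing chain of $m+1$ matrices. We place the chain on a path, express each inequality as positivity of a block on one edge, and color the edges with three colors (Lemma 4.1).
- **Hard instances for $\mathsf{EXP}$.** We take a public-coin protocol with exponentially many rounds and a polynomial-space verifier [FL93], and ask for a stationary flow on its configurations (Lemma 5.1).
- **Hard instances for $\mathsf{P}$.** When a circuit is checked gate by gate, the error can double at each layer. This is the source of the doubly exponential gap in [IKW12]. We instead track whether a random hash of the whole history is wrong. This quantity grows by a factor of only $1+O(1/N)$ per gate in a circuit of size $N$, and we prove this by a sum of squares of polynomial size (Lemma 6.3).

### 1.2 Related Work

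Liu [Liu26] recently proved that two messages suffice for $\mathsf{PSPACE}$ at constant gap. That verifier also sends halves of EPR pairs, and tests that a distribution is stationary under one step of a restarted sum-check protocol. Lemma 5.1 uses the same stationarity idea with an exponential horizon. Hu and Liu [HL26] show that EPR questions with $O(\sqrt{\log n})$-bit answers give only $\mathsf{BQP}$ at constant gap. Lemma 3.2 makes the answer classical by teleportation, as in [KLN19].

Goldwasser, Kalai and Rothblum [GKR15] give public-coin proofs for $\mathsf{P}$ with logspace verifiers. For deep circuits their prover fixes a long message before seeing each challenge, and we do not see how to enforce this with a unitary verifier and short messages.

Low-degree extensions were used to control error growth against no-signaling provers in [KRR14]. Section 6 also draws on sum-of-squares certificates of code distance [JST23], Fourier-sparse sums of squares [FSP16], and the standard analysis of expander walks [AKS87, RV05].

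### 1.3 Paper Organization

Section 2 defines the proof systems and two matrix problems. Section 3 gives the two-message protocol, and Section 4 reduces its answers to three. Section 5 proves $\mathsf{PreciseQIP}=\mathsf{EXP}$. Section 6 constructs the hard instances for $\mathsf{P}$. Section 7 characterizes the logspace classes, and Section 8 treats state discrimination.

## 2 Preliminaries

Let $[m]=\{1,\dots,m\}$. We write $\|A\|$ for the spectral norm, $A\preceq B$ when $B-A$ is positive semidefinite, and $\mathrm{Tr}_2$ for the partial trace over the second factor. A POVM is a list of positive semidefinite matrices that sum to $I$. All classes are classes of promise problems.

### 2.1 Quantum Interactive Proofs

A verifier acts on a private register and a message register, both initially zero. Between its actions, an unbounded prover acts on the message register and a register of its own. Our verifiers use Hadamard, NOT, CNOT and Toffoli gates.

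$\mathsf{QIP}(m,c,s)$ is the class defined by polynomial-time verifiers with $m$ messages, completeness $c$ and soundness $s$. The class $\mathsf{PreciseQIP}$ is its union over polynomial $m$ and polynomial-time computable $c,s$ with $c-s\ge 2^{-\mathrm{poly}(n)}$.

A *logspace verifier* [LLNW25] has private and message registers of $O(\log n)$ qubits, and polynomially many actions. All its circuits are printed by one logspace machine. Unitary logspace verifiers with completeness $2/3$ and soundness $1/3$ define $\mathsf{QIP_UL}$. In $\mathsf{QIPL}$, each action may also measure $O(\log n)$ qubits in the computational basis. A measured qubit stays in place, and no separate record of the outcome reaches the prover.

### 2.2 Two Matrix Problems

**Definition 2.1.** A *moment instance* consists of real symmetric $d\times d$ matrices $B_1,\dots,B_k$ and a gap $\eta\in(0,1]$, where $\sum_i\|B_i\|^2\le1$ and both $d$ and $k+1$ are powers of two.

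- It is *feasible* if some density matrix $\sigma$ satisfies $\mathrm{Tr}[\sigma B_i]=0$ for all $i$.
- It is *infeasible* if $\sum_i y_iB_i\succeq\eta I$ for some unit vector $y\in\mathbb{R}^k$.

**Definition 2.2.** For real matrices $L_1,\dots,L_m$ with the same number of columns, let
$$\mathrm{cost}(L)=\min_{\text{POVM }\{M_j\}}\ \sum_j\mathrm{Tr}[M_jL_j^\top L_j].$$

By semidefinite duality (see [Wat18, Section 3.1]),
$$\mathrm{cost}(L)=\max\{\mathrm{Tr}\,\Omega:\ \Omega\text{ Hermitian},\ \Omega\preceq L_j^\top L_j\text{ for all }j\}.\tag{1}$$

We use these problems at two scales, as functions of an input of length $n$.

- A list of matrices is *explicit* if its length and dimensions are $\mathrm{poly}(n)$, and its entries are dyadic rationals of $O(\log n)$ bits, computable in logspace.
- It is *succinct* if its length and dimensions are $2^{\mathrm{poly}(n)}$, and its entries are dyadic rationals of $\mathrm{poly}(n)$ bits, computable in polynomial time from the input and the indices.

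The gap must be at least $1/\mathrm{poly}(n)$ in the first case and $2^{-\mathrm{poly}(n)}$ in the second. Lengths, dimensions and gaps depend only on $n$, and are computable with the same resources.

The conditions on $k$ and on the norms in Definition 2.1 can be met by appending zero matrices and dividing by a power of two. This preserves both scales, so we do it without further comment.

### 2.3 Results in Prior Works

**Theorem 2.3.** $\mathsf{PreciseQIP}\subseteq\mathsf{EXP}$ (see [IKW12, Theorem 1]), $\mathsf{QIP}=\mathsf{PSPACE}$ [JJUW11], and $\mathsf{QIP_UL}\subseteq\mathsf{P}$ [LLNW25].

**Classical verifiers.** An *$(s,T)$-verifier* has a configuration $u\in\{0,1\}^s$, initially $0^s$. In each of $T$ rounds it receives a bit $a$, tosses a coin $r$, moves to $g(u,a,r)$, and replies with a bit $o(u,a,r)$. It accepts if the first bit $u_1$ of its final configuration is $1$. It is *public-coin* if $o(u,a,r)=r$. A space-bounded verifier that communicates one symbol at a time takes this form once we insert idle steps, so that symbols are exchanged at fixed times. Both theorems below have completeness at least $2/3$ and soundness at most $1/3$.

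**Theorem 2.4** ([FL93]). Every problem in $\mathsf{EXP}$ has a public-coin $(\mathrm{poly}(n),2^{\mathrm{poly}(n)})$-verifier with $g$ computable in polynomial time.

Appendix A recalls why the theorem holds in this form.

**Theorem 2.5** ([Con91] with [Sha92]). Every problem in $\mathsf{PSPACE}$ has an $(O(\log n),\mathrm{poly}(n))$-verifier with $g$ and $o$ computable in logspace.

**Expanders.** We use the Margulis–Gabber–Galil graphs.

**Theorem 2.6** (see [HLW06, Theorem 8.2]). For every $b$ there is an $8$-regular multigraph on $\mathbb{Z}_b\times\mathbb{Z}_b$, with neighbors given by fixed affine maps, whose walk matrix is symmetric and has norm at most $5\sqrt2/8<0.9$ on vectors orthogonal to the constants.

## 3 Verifying with Contractions

**Lemma 3.1.** Let $L_1,\dots,L_m$ be succinct. There is a two-message polynomial-time unitary verifier that sends halves of EPR pairs, receives a classical answer in $[m]$, and has maximum acceptance probability
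$$1-\kappa\cdot\mathrm{cost}(L),$$
where $\kappa=2^{-\mathrm{poly}(n)}$ depends only on $n$. If the list is explicit, the verifier is logspace and $\kappa=1/\mathrm{poly}(n)$.

*Proof.* Appending zero rows and columns does not change the cost. After also dividing by a power of two, which we absorb into $\kappa$, we may assume that each $L_j$ is $D\times D$, with $D$ a power of two and entries in $[-1,1]\cap2^{-\ell}\mathbb{Z}$. Write
$$L_j(a,b)=2^{-\ell-1}\sum_{0\le r<2^{\ell+1}}(-1)^{f(j,a,b,r)},$$
where $f=0$ exactly when $r<2^\ell(1+L_j(a,b))$.

Consider the following circuit on a register $b$, with ancilla registers $a$ and $r$. Apply Hadamards to $a$ and $r$, then the phase $(-1)^f$, and then Hadamards to $b$ and $r$. On input $|\psi\rangle$ in $b$, the component of the output with $b=r=0$ is $D^{-1}L_j|\psi\rangle$, held in $a$. Thus the contraction $L_j/D$ is a block of this unitary. In the succinct case, $f$ has a polynomial-size reversible circuit. In the explicit case, we hardwire its truth table with polynomially many multiply controlled NOT gates on $O(\log n)$ qubits.

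The verifier sends half of a maximally entangled state of dimension $D$. It runs the circuit on its own half, controlled by the answer $j$, reading out-of-range answers as $1$. It rejects if $b=r=0$.

The answer is used only as a control, so we may assume that it is measured. A strategy is therefore a POVM $\{M_j\}$, which leaves the verifier with the unnormalized state $M_j^\top/D$. Since $L_j$ is real, the rejection probability is $D^{-3}\sum_j\mathrm{Tr}[M_jL_j^\top L_j]$. ∎

**Lemma 3.2.** From an explicit (succinct) moment instance one obtains an explicit (succinct) list of $d^2+1$ matrices with $(k+1)d$ columns and squared norms at most $2$. Its cost is $0$ if the instance is feasible, and at least $\eta^2/16$ if it is infeasible.

*Proof.* Work in $\mathbb{C}^{k+1}\otimes\mathbb{C}^d$, and let $E_i=\langle i|\otimes I$ for $0\le i\le k$. Put
$$L=\sum_{i=1}^k|i\rangle\otimes(E_i-B_iE_0),$$
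so that $\|L\|^2\le1+\sum_i\|B_i\|^2\le2$.

Let $P$ range over the $d^2$ real Pauli matrices on the second factor, that is, the tensor products of $I$, $\sigma_x$, $\sigma_z$ and $\sigma_x\sigma_z$. For every matrix $X$,
$$\sum_P PXP^\top=d\,(\mathrm{Tr}_2X)\otimes I.$$
The list consists of the matrices $L_P=LP^\top$, together with $L_\star=E_0$.

*Feasible case.* Let $V=|0\rangle\otimes I+\sum_i|i\rangle\otimes B_i$ and $X=V\sigma V^\top$. Then $LV=0$. The matrix $\mathrm{Tr}_2X$ has $(0,0)$ entry $1$, and its $(i,0)$ entry is $\mathrm{Tr}[B_i\sigma]=0$ for $i\geq 1$. Its remaining block is positive semidefinite, with trace $\sum_i\mathrm{Tr}[\sigma B_i^2]\le1$. Hence $\mathrm{Tr}_2X\preceq I$, and
$$M_P=d^{-1}PXP^\top,\qquad M_\star=(I-\mathrm{Tr}_2X)\otimes I$$
is a POVM of cost zero.

*Infeasible case.* Given any POVM, put
$$X=d^{-1}\sum_PP^\top M_PP,\qquad Y=d^{-1}\mathrm{Tr}_2M_\star.$$
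Then $\mathrm{Tr}_2X+Y=I$, and the cost of the POVM is $d\varepsilon$, where $\varepsilon=\mathrm{Tr}[LXL^\top]+Y_{00}$.

Let $B=\sum_iy_iB_i\succeq\eta I$, $X_{00}=E_0XE_0^\top$, and $K=(y^\top\otimes I)L=\sum_iy_iE_i-BE_0$. Since $(\mathrm{Tr}_2X)_{i0}=-Y_{i0}$ for $i\ge1$,
$$\mathrm{Tr}[BX_{00}]=-\sum_iy_iY_{i0}-\mathrm{Tr}[KXE_0^\top].$$
The left side is at least $\eta(1-Y_{00})\ge\eta(1-\varepsilon)$. By Cauchy–Schwarz, each of the two terms on the right has magnitude at most $\sqrt\varepsilon$. Here we use $0\preceq Y\preceq I$, $K^\top K\preceq L^\top L$ and $\mathrm{Tr}X_{00}\le1$.

So $\eta(1-\varepsilon)\le2\sqrt\varepsilon$. Either $\varepsilon>1/2$ or $\eta/2\le2\sqrt\varepsilon$, and in both cases $\varepsilon\ge\eta^2/16$. ∎

## 4 Reducing the Number of Answers to Three

**Lemma 4.1.** Let $L_1,\dots,L_m$ have $D$ columns and squared norms at most $2$, and let $0<\delta\le1/m$. There are three matrices $L'_0,L'_1,L'_2$ with
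$$|\mathrm{cost}(L')-\delta\cdot\mathrm{cost}(L)|\le2\delta^2mD.$$

*Proof.* Let $R_j=L_j^\top L_j$. Consider the path with vertices $0,\dots,m$. Edge $j\in[m]$ joins $j-1$ to $j$, and has color $j\bmod3$. On $\mathbb{R}^{m+1}$ define:

- the vectors $f_j=|j-1\rangle+|j\rangle$;
- the projector $\Pi_c$ onto the vertices that touch no edge of color $c$;
- the invertible matrix $\Gamma$ whose rows are $\sqrt\delta\,\langle0|$ and $\langle j-1|-\langle j|$ for $j\in[m]$.

Let $G=\Gamma^\top\Gamma$. This is the Laplacian of the path plus $\delta|0\rangle\langle0|$.

Form $K_c$ by stacking the matrices $f_j^\top\otimes L_j$, for $j\equiv c\pmod 3$, and the matrix $(16D/\delta)\,\Pi_c\otimes I$. Then
$$C_c:=K_c^\top K_c=\sum_{j\equiv c}f_jf_j^\top\otimes R_j+\frac{256D^2}{\delta^2}\,\Pi_c\otimes I.$$
Set $L'_c=K_c(\Gamma^\top\otimes I)$. The substitution $X_c=(\Gamma^\top\otimes I)M_c(\Gamma\otimes I)$ gives
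$$\mathrm{cost}(L')=\min\Big\{\sum_c\mathrm{Tr}[X_cC_c]:\ X_c\succeq0,\ X_0+X_1+X_2=G\otimes I\Big\}.\tag{2}$$

*Upper bound.* Let $\{M_j\}$ be an optimal POVM for $L$. Define
$$N_j=\delta(1-m\delta)M_j+\delta^2I,\qquad Z_j=\sum_{i>j}N_i,$$
so that $\delta I=Z_0\succeq\dots\succeq Z_m=0$. On the two vertices of edge $j$, place the block
$$\begin{pmatrix}I+Z_{j-1}&-I\\-I&I-Z_j\end{pmatrix}.$$
It is positive semidefinite by the Schur complement criterion, because
$$(I+Z_{j-1})^{-1}\preceq I-Z_{j-1}+\delta^2I\preceq I-Z_j.$$
The $m$ blocks sum to $G\otimes I$.

Let $X_c$ be the sum of the blocks of color $c$. These blocks have disjoint supports, all orthogonal to $\Pi_c$. The four entries of block $j$ sum to $N_j$. So the objective in (2) equals
$$\sum_j\mathrm{Tr}[N_jR_j]\le\delta\cdot\mathrm{cost}(L)+2\delta^2mD.$$

*Lower bound.* Let $\Omega$ attain the maximum in (1). Its eigenvalues are at most $2$ and have nonnegative sum, so $\|\Omega\|\le2D$.

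Let $Y$ be the $(m+1)\times(m+1)$ matrix with $Y_{ii'}=1$ if $|i-i'|\le1$, and $0$ otherwise. Then $\|Y\|\le3$. Its quadratic form vanishes on each $|j-1\rangle-|j\rangle$, so $\mathrm{Tr}[YG]=\delta$. Distinct edges of one color are at distance at least two, so
$$(I-\Pi_c)Y(I-\Pi_c)=\sum_{j\equiv c}f_jf_j^\top.$$

For a Hermitian $H$, a projector $\Pi$ and $\xi>0$, the arithmetic–geometric mean inequality applied to the cross terms gives
$$H\preceq(I-\Pi)H(I-\Pi)+\xi I+\big(\|H\|^2/\xi+\|H\|\big)\Pi.$$
Take $H=Y\otimes\Omega$, $\Pi=\Pi_c\otimes I$ and $\xi=\delta^2/2$. Since $\|H\|\le6D$ and $\Omega\preceq R_j$, we obtain $Y\otimes\Omega-\xi I\preceq C_c$ for each $c$. Every feasible point of (2) therefore has value at least
$$\mathrm{Tr}[(G\otimes I)(Y\otimes\Omega-\xi I)]=\delta\,\mathrm{Tr}\,\Omega-\xi D(2m+\delta)\ge\delta\cdot\mathrm{cost}(L)-2\delta^2mD.\qquad∎$$

**Corollary 4.2.** From an explicit (succinct) moment instance one obtains three explicit (succinct) matrices whose cost is at most $\gamma$ in the feasible case and at least $3\gamma$ in the infeasible case. Here $\gamma$ depends only on $n$, and is at least $1/\mathrm{poly}(n)$ (respectively $2^{-\mathrm{poly}(n)}$).

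*Proof.* Apply Lemma 3.2, and then Lemma 4.1 with $\delta$ the largest power of $1/4$ that is at most $\eta^2/(128mD)$. Take $\gamma=\delta\eta^2/64$, so that $2\delta^2mD\le\gamma$ and $\delta\eta^2/16=4\gamma$. Each entry of $L'_c$ is a dyadic combination of at most two entries of $K_c$, so the scale is preserved. ∎

## 5 Proofs with an Exponentially Small Gap

**Lemma 5.1.** Every problem in $\mathsf{EXP}$ has succinct moment instances that are feasible on yes inputs and infeasible on no inputs.

*Proof.* Take the $(s,T)$-verifier of Theorem 2.4. Define
$$\mathrm{val}_T(u)=u_1,\qquad \mathrm{val}_t(u)=\max_a\ \mathbf{E}_r\,\mathrm{val}_{t+1}(g(u,a,r)).$$
The coins are public, so the optimal acceptance probability is $p=\mathrm{val}_0(0^s)$.

In the real space with basis $|t,u\rangle$, for $0\le t\le T$ and $u\in\{0,1\}^s$, consider the vectors
$$b_{t,u,a}=|t,u\rangle-\tfrac12\sum_r|t+1,g(u,a,r)\rangle\quad(t<T),$$
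$$b_{T,u}=|T,u\rangle-2u_1|0,0^s\rangle,\qquad b_\star=|0,0^s\rangle.$$
Repeat $b_\star$ until the number of vectors is a power of two. For each coordinate $i=(t,u)$, let $B_i$ be the diagonal matrix that lists the $i$-th coordinates of these vectors. These matrices are succinct.

Suppose $p\ge2/3$, and run an optimal prover. Give $b_{t,u,a}$ the probability that the configuration at time $t$ is $u$ and the prover then sends $a$. Give $b_{T,u}$ the probability of ending in $u$, and give $b_\star$ the weight $2p-1>0$. The weighted sum vanishes: probability is conserved at times $t\ge1$, and the coefficient of $|0,0^s\rangle$ is $1-2p+(2p-1)=0$. Normalizing the weights gives a feasible diagonal $\sigma$.

Suppose $p\le1/3$. Let $\theta=1/(6(T+1))$ and
$$y(t,u)=\mathrm{val}_t(u)+(T+1-t)\theta.$$
Then $\langle y,b_{t,u,a}\rangle\ge\theta$ by the definition of $\mathrm{val}_t$. Also $\langle y,b_\star\rangle=p+\frac16\in[\theta,\frac12]$, and so
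$$\langle y,b_{T,u}\rangle=\theta+u_1\big(1-2(p+\tfrac16)\big)\ge\theta.$$
Hence $\sum_iy_iB_i\succeq\theta I$. The entries of $y$ lie in $[0,2]$, so normalizing leaves a gap of $2^{-\mathrm{poly}(n)}$. ∎

**Theorem 5.2.** $\mathsf{PreciseQIP}=\mathsf{QIP}(2,1,1-2^{-\mathrm{poly}})=\mathsf{EXP}$. Moreover, every problem in $\mathsf{EXP}$ has a two-message proof system with gap $2^{-\mathrm{poly}(n)}$ in which the verifier sends halves of EPR pairs and the prover returns one of three classical answers.

*Proof.* The upper bound is in Theorem 2.3. For the lower bound, start from Lemma 5.1. Lemmas 3.2 and 3.1 give completeness $1$ and soundness $1-\kappa\eta^2/16$. Using Corollary 4.2 in place of Lemma 3.2 gives three answers, with completeness $1-\kappa\gamma$ and soundness $1-3\kappa\gamma$ for the corresponding $\kappa$. ∎

*Remark.* Three answers are necessary unless $\mathsf{PSPACE}=\mathsf{EXP}$. With two classical answers, the optimal acceptance probability is $\mathrm{Tr}A_0$ plus the sum of the positive eigenvalues of $A_1-A_0$, where $A_b$ is the acceptance operator for answer $b$. These matrices have exponential dimension and entries computable in polynomial space. The standard parallel algorithms for eigenvalues, as used in [JJUW11], evaluate this expression to accuracy $2^{-\mathrm{poly}(n)}$ in polynomial space.

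## 6 Circuit Evaluation as a Moment Problem

For $\mathsf{P}$, the verifier of [FL93] uses more than logarithmic space, so the argument of Lemma 5.1 would give matrices of superpolynomial size. In this section we obtain polynomial size by using matrices that are not diagonal.

### 6.1 A Hash with a Sum-of-Squares Certificate

Identify $a\in\mathbb{F}_2^N$ with a linear form, and read its value $a(x)$ as a real number in $\{0,1\}$. For $A\subseteq\mathbb{F}_2^N$, let $\Sigma(A)$ be the cone of sums of squares of real functions on $\mathbb{F}_2^N$ with Fourier support in $A$. Let $\pi_s$ set all coordinates after the $s$-th to zero. We use three immediate facts.

- **(S1)** If $f\in\Sigma(A)$ and $f'\in\Sigma(A')$, then $ff'\in\Sigma(A+A')$.
- **(S2)** If $f\ge0$ is determined by the values of the forms in a subspace $U$, then $f\in\Sigma(U)$. Indeed, $\sqrt f$ has Fourier support in $U$.
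- **(S3)** If $f\in\Sigma(A)$ and $x^*$ is fixed, then $x\mapsto f(\pi_s(x+x^*))$ is in $\Sigma(\pi_sA)$.

**The code.** Assume $N\ge16$, and let
$$\nu=\lceil\log N\rceil,\qquad h=\lceil\sqrt\nu\rceil,\qquad r=\lceil\nu/\log h\rceil.$$
Let $q$ be the least power of $4$ with $q\ge2hr$. Then $q\le8h^3\le h^6$, so both $q^r$ and $q^h$ are $\mathrm{poly}(N)$.

Fix $H\subseteq\mathbb{F}_q$ of size $h$, and identify $[N]$ with a subset of $H^r$. For $e\in\mathbb{F}_2^N$, let $\tilde e$ be the polynomial of individual degrees below $h$ that agrees with $e$ on $[N]$ and vanishes on the rest of $H^r$. For $p=(z,\alpha)\in\mathbb{F}_q^r\times\mathbb{F}_q$, define the linear form
$$u_p(e)=\mathrm{tr}_{\mathbb{F}_q/\mathbb{F}_2}(\alpha\,\tilde e(z)).$$
The number of indices $p$ is a perfect square. Place the graph of Theorem 2.6 on them, and call its walk matrix $W$.

**The supports.** Let $\varepsilon=1/(5N)$ and $t=\lceil40\ln(5N)\rceil$. Let $A_0$ be the union of the following subspaces and all their images under the maps $\pi_s$:

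1. the span of any three coordinate forms;
2. for each axis-parallel line in $\mathbb{F}_q^r$, the forms determined by the restriction of $\tilde e$ to that line;
3. for each walk $p_1,\dots,p_t$ in the graph, the span of $u_{p_1},\dots,u_{p_t}$.

There are $\mathrm{poly}(N)$ subspaces, of sizes at most $8$, $q^h$ and $2^t$ respectively. Hence $|A_0|=\mathrm{poly}(N)$.

Let $kA_0$ be the $k$-fold sumset, and write $f\le_kf'$ if $f'-f\in\Sigma(kA_0)$. This relation is transitive, respects nonnegative linear combinations, and implies $f\le_{k+1}f'$. By (S1), multiplying both sides by a member of $\Sigma(lA_0)$ turns $\le_k$ into $\le_{k+l}$.

**Lemma 6.1.** Let $\omega(e)=\mathbf{E}_p\,u_p(e)$. Then $e_j/4\le_1\omega$ for every $j\in[N]$.

*Proof.* Let $n_z(e)$ be the indicator of $\tilde e(z)\ne0$. On an axis-parallel line $\ell$ through $z$, the polynomial $\tilde e$ has degree below $h$. Therefore
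$$(1-h/q)\,n_z\le\mathbf{E}_{z'\in\ell}\,n_{z'}$$
holds pointwise, and by (S2) it holds with $\le_1$.

Start at $z=j$, where $n_z=e_j$, and apply this inequality in each of the $r$ directions in turn. We get $(1-h/q)^re_j\le_1\mathbf{E}_z\,n_z$. Finally, $(1-h/q)^r\ge1/2$ and $\omega=\frac12\mathbf{E}_z\,n_z$. ∎

Next we amplify this constant distance by powering a contraction.

**Lemma 6.2.** There is a function $\mu$ on $\mathbb{F}_2^N$ such that
$$\mu(0)=1,\qquad 0\le_1\mu\le_21,\qquad e_j\mu\le_3\varepsilon e_j\quad\text{for all }j\in[N].$$

*Proof.* For vectors indexed by $p$, use the norm $\|v\|^2=\mathbf{E}_p\,v(p)^2$ and write $\bar v=\mathbf{E}_p\,v(p)$. Let $P=P(e)$ be the diagonal projector with entries $1-u_p(e)$. Define
$$v_0=\mathbf{1},\qquad v_i=PWv_{i-1},\qquad\mu=\|v_t\|^2.$$
Clearly $\mu(0)=1$. For $i\le t$, each entry of $v_i$ is an average of products $\prod_{l\le i}(1-u_{p_l}(e))$ along walks, so it has Fourier support in $A_0$. In particular, $0\le_1\mu$.

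Let $\lambda=0.9$, and let $J$ be the averaging matrix. Write $W=(1-\lambda)J+\lambda K$, so that $\|K\|\le1$ by Theorem 2.6. For $v=v_{i-1}$ we have $\|PJv\|^2=(1-\omega)\bar v^2$, and expanding gives
$$\begin{aligned}\|v\|^2-\|PWv\|^2={}&\lambda(1-\lambda)\|P(J-K)v\|^2+\lambda\big(\|v\|^2-\|Kv\|^2\big)+\lambda\|(I-P)Kv\|^2\\&+(1-\lambda)\big(\|v\|^2-\bar v^2+\omega\bar v^2\big).\end{aligned}$$
The first three terms are positive semidefinite quadratic forms in functions supported in $2A_0$, so they lie in $\Sigma(2A_0)$. The last bracket equals
$$\tfrac{e_j}4\|v\|^2+\big(1-\tfrac{e_j}4\big)\big(\|v\|^2-\bar v^2\big)+\big(\omega-\tfrac{e_j}4\big)\bar v^2.$$
Its last two summands are in $\Sigma(2A_0)$, by (S1), (S2) and Lemma 6.1. Hence
$$\|v_i\|^2\le_2\big(1-\tfrac{e_j}{40}\big)\|v_{i-1}\|^2\le_2\|v_{i-1}\|^2.$$
Chaining these inequalities gives $\mu\le_21$.

Multiply the first inequality by $e_j$ and use $e_j^2=e_j$. This gives $e_j\|v_i\|^2\le_3\frac{39}{40}e_j\|v_{i-1}\|^2$. Chaining again finishes the proof, since $(39/40)^t\le\varepsilon$. ∎

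### 6.2 Certifying the Value of a Circuit

Consider a circuit with wires $1,\dots,N$. Each wire is a constant or the NAND of two earlier wires, and wire $N$ is the output. For $x\in\mathbb{F}_2^N$, let $V_s(x)\in\{0,1\}$ indicate that $x$ violates the rule for wire $s$. Define
$$F(x)=(1-x_N)+\sum_sV_s(x).$$
If the circuit outputs $1$, then $F$ vanishes at its correct evaluation $x^*$.

**Lemma 6.3.** If the circuit outputs $0$, then $\frac13\le_3F$.

*Proof.* Let $e=x+x^*$ over $\mathbb{F}_2$, and put $\mu_s=\mu(\pi_se)$ and $D_s=1-\mu_s$, all viewed as functions of $x$. Then $D_0=0$. By (S3), the inequalities of Lemma 6.2 hold for $\mu_s$ whenever $j\le s$. Hence
$$(1-\varepsilon)e_j\le_3e_jD_s\le_3D_s\qquad(j\le s).\tag{3}$$

Suppose wire $s$ is the NAND of wires $i$ and $j$. A wrong wire has a violated rule or a wrong input, so (S2) gives $e_s\le_1V_s+e_i+e_j$. Also, $\mu_s=\mu_{s-1}$ wherever $e_s=0$. Therefore
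$$\begin{aligned}D_s-D_{s-1}=e_s(\mu_{s-1}-\mu_s)&\le_2e_s\mu_{s-1}\\&\le_2(V_s+e_i+e_j)\mu_{s-1}\\&\le_3V_s+\varepsilon(e_i+e_j)\\&\le_3V_s+\tfrac{2\varepsilon}{1-\varepsilon}D_{s-1},\end{aligned}$$
where the last step uses (3). For a constant wire we have $e_s=V_s$, and the same bound follows.

Since $\frac{2\varepsilon}{1-\varepsilon}\le\frac1{2N}$ and $(1+\frac1{2N})^N<2$, induction gives $D_N\le_32\sum_sV_s$. The output is $0$, so $x_N=e_N$, and (3) gives $x_N\le_33\sum_sV_s$. Thus
$$F-\tfrac13=\Big(\sum_sV_s-\tfrac{x_N}3\Big)+\tfrac23(1-x_N)\in\Sigma(3A_0).\qquad∎$$

The certificate depends on $x^*$, but the set $A_0$ depends only on $N$. This allows us to write down the matrices without evaluating the circuit.

**Lemma 6.4.** Every problem in $\mathsf{P}$ has explicit moment instances that are feasible on yes inputs and infeasible on no inputs.

*Proof.* Take logspace-uniform NAND circuits of size $N=\mathrm{poly}(n)$, with the input hardwired as constants.

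Each member of $3A_0$ has an $O(\log N)$-bit name, from which any of its coordinates can be computed in logspace by Lagrange interpolation. Equality of named vectors, or of their sums, can then be tested coordinate by coordinate. So in logspace we can list $3A_0$ without repetitions. We extend the list with the lexicographically first missing vectors, to a set $A$ whose size $d$ is a power of two.

Let $\chi(x)=((-1)^{a(x)})_{a\in A}$ and $S_{ab}=\frac12(|a\rangle\langle b|+|b\rangle\langle a|)$. The instance consists of the matrix
$$C=\sum_a\widehat F(a)S_{0a}$$
and the matrices $S_{ab}-S_{a'b'}$ for all $a,b,a',b'\in A$ with $a+b=a'+b'$. The Fourier coefficients $\widehat F(a)$ are multiples of $1/8$ of magnitude at most $N+1$, and are read off from the gates. Thus the list is explicit. Note that $\chi^\top C\chi=F$.

On a yes input, $\sigma=\chi(x^*)\chi(x^*)^\top/d$ is feasible.

On a no input, Lemma 6.3 gives a real matrix $Q\succeq0$ with $\chi^\top Q\chi=F-\frac13$. Averaging over $x$ shows that $\mathrm{Tr}\,Q\le N+1$. So the symmetric matrix
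$$\Delta=C-Q-\frac{I}{3d}$$
has entries of magnitude $O(N)$.

The function $\chi^\top\Delta\chi$ is identically zero, so $\sum_{a+b=c}\Delta_{ab}=0$ for every $c$. Choose one pair $(a_c,b_c)$ with sum $c$ for each $c\in A+A$. Then
$$\Delta=\sum_c\ \sum_{a+b=c}\Delta_{ab}\,(S_{ab}-S_{a_cb_c}).$$
Hence $C-\Delta\succeq I/(3d)$ is a linear combination of the listed matrices, with a coefficient vector of norm $O(Nd)$. After normalization, the gap is $1/\mathrm{poly}(n)$. ∎

## 7 Interactive Proofs in Quantum Logspace

### 7.1 Unitary Verifiers

A verifier *with aborts* may, once in each action, test whether a specified set of qubits is all zero, and reject immediately if it is not. The surviving branch evolves by contractions, so the counter of [GRZ21] applies.

**Lemma 7.1.** The aborts of a logspace verifier with $T$ actions can be removed using $O(\log T)$ more private qubits and no additional measurements. The acceptance probability of every prover is unchanged.

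*Proof.* Add a counter modulo a power of two larger than $T$. Replace each test by an increment of the counter, controlled on failure of the test. At the end, accept if the counter is zero and the original output is to accept.

Purify the prover and any other measurements. Expand the final state as a sum over the patterns of passed and failed tests. In each term the counter holds the number of failures, since it never wraps around. The component with counter zero is therefore the term in which all tests pass. This is the unnormalized state of the original verifier when it has not aborted. ∎

**Theorem 7.2.** $\mathsf{QIP_UL}=\mathsf{P}$. Every problem in $\mathsf{P}$ has such a proof system with completeness $1$ and soundness $2^{-n}$.

*Proof.* The upper bound is in Theorem 2.3. For the lower bound, Lemmas 6.4, 3.2 and 3.1 give a two-message unitary logspace verifier with completeness $1$ and soundness $1-\beta$, where $\beta\ge1/\mathrm{poly}(n)$. It remains to repeat it sequentially. Error reduction for this model is proved in [LLNW25], and we include the short argument for our case.

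Let the verifier apply $U_1$ and then $U_2$ to a private register $\mathsf{Z}$ and a message register $\mathsf{M}$. Add to the message a register $\mathsf{F}$ of the same size as $\mathsf{Z}$. Repeat the following two actions $\lceil n/\beta\rceil$ times.

1. Abort unless $\mathsf{M}$ and $\mathsf{F}$ are zero. Swap $\mathsf{F}$ with $\mathsf{Z}$, apply $U_1$, and send the message.
2. Apply $U_2$, abort if its output is to reject, and send the message.

Accept if there was no abort.

An honest prover stores the used qubits and supplies zeros, so it is always accepted. On a no input, condition on reaching the swap in some repetition. After the swap, $\mathsf{Z}\mathsf{M}$ is in the zero state, and the old contents of $\mathsf{Z}$ go to the prover. The repetition is thus a fresh run of the original protocol, and it passes with probability at most $1-\beta$. The total acceptance probability is at most $(1-\beta)^{n/\beta}\le2^{-n}$. Lemma 7.1 makes the verifier unitary. ∎

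### 7.2 Verifiers with Intermediate Measurements

In the proof above, the prover sees everything that the verifier throws away. Measurements allow the verifier to erase it first.

**Theorem 7.3.** $\mathsf{QIPL}=\mathsf{PSPACE}$.

*Proof.* A logspace verifier runs in polynomial time, so $\mathsf{QIPL}\subseteq\mathsf{QIP}=\mathsf{PSPACE}$.

Conversely, take the classical verifier of Theorem 2.5, and keep its configuration $u$ in the private register. The message consists of a qubit $\mathsf{M}$, holding the prover's bit $a$, and a register $\mathsf{F}$ of $s+2$ qubits. Simulate each round as follows.

1. Abort unless $\mathsf{F}$ is zero.
2. Apply a Hadamard to one qubit of $\mathsf{F}$ to obtain $r$. Compute $g(u,a,r)$ and $o(u,a,r)$ into the rest of $\mathsf{F}$, using hardwired truth tables.
3. Swap these two values with $u$ and $a$. Now $\mathsf{F}$ holds $(u,a,r)$.
4. On each qubit of $\mathsf{F}$, measure, apply a Hadamard, and measure again. Send the message.

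Step 4 is the completely depolarizing channel on $\mathsf{F}$. It discards the contents and leaves a maximally mixed state, independent of all other registers. Discarding $(u,a,r)$ has the effect of measuring these values. So, when there is no abort, the action is exactly one round of the classical verifier on the measured bit $a$, and the prover receives only the classical reply and independent noise.

Consequently, an unbounded classical prover can simulate any quantum prover, including the tests in step 1, and is accepted by the classical verifier with at least the same probability. This proves soundness. Completeness holds because an honest prover sends $\mathsf{F}=0$. Each action uses $O(\log n)$ measurements, and Lemma 7.1 removes the aborts. ∎

## 8 Discrimination of Three States

For density matrices $\rho_0,\rho_1,\rho_2$, let
$$p_{\mathrm{opt}}=\max_{\text{POVM }\{M_c\}}\ \frac13\sum_c\mathrm{Tr}[M_c\rho_c].$$

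**Theorem 8.1.** The following promise problem is $\mathsf{P}$-complete under logspace reductions. Given three density matrices with rational entries, a rational $p$, and an integer $K$ in unary, decide whether $p_{\mathrm{opt}}\ge p+1/K$ or $p_{\mathrm{opt}}\le p$.

*Proof.* The problem is a semidefinite program over the bounded set of POVMs, which has the interior point $M_c=I/3$. It is therefore in $\mathsf{P}$.

For hardness, take the three matrices given by Lemma 6.4 and Corollary 4.2, and let $D$ be their number of columns. Put $R_c=L_c'^\top L'_c$ and $\tau=\max_c\mathrm{Tr}R_c$, so that $0<\tau\le\mathrm{poly}(n)$. Define
$$\rho_c=\frac1{D+1}\begin{pmatrix}I-R_c/\tau&0\\0&1+\mathrm{Tr}[R_c]/\tau\end{pmatrix}.$$
These are density matrices, and are computable in logspace. The two diagonal blocks can be optimized separately, which gives
$$p_{\mathrm{opt}}=\frac{D+2-\mathrm{cost}(L')/\tau}{3(D+1)}.$$
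The cost is at most $\gamma$ on yes inputs and at least $3\gamma$ on no inputs. The resulting thresholds are computable in logspace, and differ by $2\gamma/(3\tau(D+1))\ge1/\mathrm{poly}(n)$. ∎

## A Proof for Theorem 2.4

The theorem is due to Fortnow and Lund. We recall a standard sum-check argument, which shows that the verifier can store each message before tossing its next coin.

Simulate the exponential-time machine by a cellular automaton that runs for $2^k$ steps on a cyclic tape of $2^k$ cells, where $k=\mathrm{poly}(n)$. Arrange that cell $0$ ends with a designated symbol exactly when the machine accepts. Embed the alphabet in a field $\mathbb{F}$ of characteristic two and size $2^{\Theta(k)}$, with the blank symbol mapped to $0$.

Let $f_t$ be the multilinear extension of the tape at time $t$. Let $\varphi$ be a constant-degree polynomial that computes the local rule. Let $\beta(z,a,b,c)$ be the multilinear extension of the predicate $(a,b,c)=(z-1,z,z+1)\bmod2^k$. Then
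$$f_{t+1}(z)=\sum_{a,b,c\in\{0,1\}^k}\beta(z,a,b,c)\,\varphi\big(f_t(a),f_t(b),f_t(c)\big),$$
since both sides are multilinear in $z$ and agree on Boolean points.

The polynomial $f_0$ can be evaluated in polynomial time, because only $O(n)$ cells start nonblank. So can $\beta$. Its predicate is recognized by a finite automaton that reads the four numbers digit by digit, so $\beta$ is obtained from a product of $k$ matrices of constant size.

The verifier starts with the claim that $f_{2^k}(0)$ is the designated symbol. Given a claim about $f_{t+1}(z)$, it runs the sum-check protocol [LFKN92] on the identity above. The final check needs the values of $f_t$ at three points. The prover sends the restriction of $f_t$ to a quadratic curve through them, which has degree at most $2k$. The verifier uses this polynomial for the check, and continues with its value at a random point of the curve. At $t=0$ it checks the claim directly.

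An honest prover is always accepted on a yes input. In each step, a false claim survives the checks and becomes true with probability $O(k)/|\mathbb{F}|$. The total error is $O(k2^k)/|\mathbb{F}|$, which is at most $1/3$ for a large enough field.

The verifier stores only $t$, the current claim and the messages of the current step. Its configurations therefore have $\mathrm{poly}(n)$ bits, and each transition is computable in polynomial time. ∎
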